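\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
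\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[On the Kodaira--Spencer isomorphism in arbitrary rank]{On the de Rham sheaf and the Kodaira--Spencer isomorphism for Drinfeld modular varieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of elements of a global function field which are regular outside a fixed place. Let $X$ be the Satake compactification, with boundary $\partial$, of the moduli of Drinfeld $A$-modules of rank $r\geq 2$ and arbitrary level. We extend the de Rham sheaf and its Hodge filtration canonically to $X$, and prove that away from the level the Kodaira--Spencer map becomes an isomorphism onto the reflexive sheaf $\Omega^1(\log\partial)(\partial)$. For principal level we also determine this map at the primes dividing the level. The determinant form on our extension vanishes to order exactly $r-2$ along $\partial$, and no Hecke stable extension does better. We also find all levels at which the universal module of rank two is autodual. This generalizes a theorem of Hattori for $A=\bF_q[t]$, $r=2$ and level $\Gamma_1^\Delta(\frn)$.
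\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field with constant field $\bF_q$, let $\infty$ be a place of $F$ and let $A\subseteq F$ be the ring of elements regular outside $\infty$. Put $\Omega_A=\Omega^1_{A/\bF_q}$. We fix an integer $r\geq 2$, an open subgroup $K\subseteq\GL_r(\hat A)$ and a nonzero proper ideal $\frn$ such that $K$ contains the principal congruence subgroup $K(\frn)$.

Let $E$ be the universal Drinfeld module over the moduli stack $Y$ of rank $r$ and level $K$. Drinfeld modular forms are sections of powers of its Hodge bundle $\omega$. Gekeler \cite{Gek90} constructed the de Rham sheaf $\cH$ of $E$, with a Hodge filtration and, over $A[1/\frn]$, a Kodaira--Spencer isomorphism
\[
0\to\omega\to\cH\to\cQ\to 0,\qquad \omega\otimes\cQ^\vee\simeq\Omega^1_{Y/A}.
\]
To apply them to modular forms one has to know their behavior at the boundary.

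Hattori \cite[Theorem 1.1]{Ha} determined it for $A=\bF_q[t]$, $r=2$ and a special level $\Gamma_1^\Delta(\frn)$, where $\frn$ has a prime factor of degree prime to $q-1$, over excellent regular domains in which $\frn$ is invertible. He showed that $E$ is then isomorphic to its Taguchi dual $E^D$, that $\cH$ extends together with its filtration and a perfect alternating pairing, and that $\bar\omega^{\otimes2}\simeq\Omega^1(2\,\mathrm{Cusps})$. For general $A$ and $r=2$, the analytic form of the last isomorphism is classical \cite{Gek86}, and Gezmi\c{s}--Venkata \cite{GV} extended $\cH$ over $F$ for principal levels with at least two prime factors. The dualizing sheaf at level $\Gamma_0(\frp)$ in rank two is used in \cite{BCR}. In higher rank, Pink--Schieder \cite{PS} computed the dualizing sheaf for $A=\bF_q[t]$ and level $K(t)$. We know of no earlier work on the extension of $\cH$ for $r\geq 3$.

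One would like Hattori's theorem to hold for all $A$, $r$ and $K$. We show that the Hodge filtration and the Kodaira--Spencer isomorphism do extend in this generality, and we find the exact range in which the autoduality and the perfect pairing exist.

Let $X$ be the Satake compactification of $Y$ over $A$, regarded as a normal Deligne--Mumford stack (\S\ref{SubsecCpt}), and let $\partial$ be its reduced boundary. Let $X^\circ\subseteq X$ be the open locus where the degeneration of $E$ has rank at least $r-1$. It equals $X$ if $r=2$, and its complement has codimension at least two in every fiber. Thus a reflexive sheaf on $X$ is determined by its restriction to $X^\circ$. Let $\det E$ be the determinant of $E$, a Drinfeld module of rank one. Then $\det\cH$ is identified with
\[
\cD:=\omega_{\det E}\otimes_A\Omega_A^{\otimes 1-r},
\]
which has a natural extension $\bar\cD$ to $X$ because $\det E$ has potentially good reduction. We call a Drinfeld module over $Y[1/\frn]$ \emph{constant} if it is pulled back from a finite \'etale $A[1/\frn]$-scheme.

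\begin{thm}\label{ThmMain}
\begin{enumerate}
\item (Theorem \ref{ThmAD}) The module $\det E$ is constant if and only if $\det K\cap\bF_q^\times=\{1\}$. For $r=2$, this condition is necessary and sufficient for $E$ to be autodual with respect to a constant module of rank one.

\item (Theorems \ref{ThmHodge} and \ref{ThmKS}) The Hodge filtration extends canonically to an exact sequence
\[
0\to\bar\omega\to\bar\cH\to\bar\cQ\to0
\]
of reflexive sheaves on $X$, which are locally free on $X^\circ[1/\frn]$.

\item (Theorem \ref{ThmKS}) For every $A[1/\frn]$-algebra $R$, the stack $X^\circ_R$ is smooth over $R$ and the Kodaira--Spencer map gives isomorphisms
\[
\bar\omega\otimes\bar\cQ^\vee\simeq\Omega^1_{X^\circ_R/R}(\log\partial)(\partial),\qquad
\bar\omega^{\otimes r}\otimes\bar\cD^\vee\simeq\Omega^{r-1}_{X^\circ_R/R}(2\partial).
\]

\item (Theorem \ref{ThmHodge}) We have $\det\bar\cH=\bar\cD(-(r-2)\partial)$. For $r=2$ this gives a perfect alternating pairing $\bar\cH\otimes\bar\cH\to\bar\cD$ on $X_R$.

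\item (Theorem \ref{ThmHecke}) Over $F$, the sheaf $\bar\cH$ is Hecke stable and contains every Hecke stable extension of $\cH$. Hence a Hecke stable extension with determinant $\bar\cD$ exists if and only if $r=2$.

\item (Theorem \ref{ThmBad}) Let $K=K(\frn)$ and $\frn=\prod\frp^{n_\frp}$. Then $X^\circ$ is regular and $\bar\cH$ is locally free on it. Over the whole of $\Spec(A)$, the Kodaira--Spencer map gives isomorphisms
\begin{gather*}
T_{X/A}(-\log\partial)(-\partial)\simeq\frn\cdot\sHom(\bar\omega,\bar\cQ),\\
\bar\omega^{\otimes r}\otimes\bar\cD^\vee\simeq\cK_{X/A}\Bigl(2\partial-\sum_{\frp\mid\frn}\Bigl(rn_\frp-\frac{1}{q^{\deg\frp}-1}\Bigr)X_\frp\Bigr).
\end{gather*}
Here $T_{X/A}$ is the tangent sheaf, $\cK_{X/A}$ is the relative dualizing sheaf and $X_\frp$ is the scheme-theoretic fiber.
\end{enumerate}
\end{thm}

For principal level the twists can be removed non-canonically. If $\frn$ has two distinct prime factors, we obtain
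\[
\bar\omega^{\otimes r}\simeq\cK_{X/A}(2\partial)
\]
over all of $\Spec(A)$, for every $A$ and $r$ (Corollary \ref{CorUntwist}). Remark \ref{RmkHattori} explains how to recover Hattori's theorem.

For $r\geq3$ the sheaf $\bar\cH$ need not be locally free outside $X^\circ$ (Remark \ref{RmkNotFree}). We do not study toroidal compactifications \cite{FKS}, but the defect in (4) occurs at the generic points of $\partial$, so no blow-up of $X$ removes it. For non-principal $K$ the second isomorphism of (6) holds with the different in place of the explicit vertical divisor, and we do not compute this different.

The main idea is to define $\bar\cH$ by a growth condition. A de Rham class is represented by a unique reduced biderivation $\eta$, and we require that $\eta_a(x)/x$ have no pole along the boundary for every nonzero $a$-torsion point $x$ of $E$ and every $a\neq0$. Under the Kodaira--Spencer map, this says that a vector field is logarithmic at all levels simultaneously. The covers are wildly ramified, so this is much stronger than being logarithmic at one level, and Proposition \ref{PropLocal} determines such vector fields. The determinant formula and the maximality both come from a Hecke correspondence which raises our norms to a fixed power.

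In \S\ref{SecDM} we recall the moduli spaces and construct Tate--Drinfeld modules of rank $r$. In \S\ref{SecKS} we review the Kodaira--Spencer map and introduce the norms. In \S\ref{SecExt} we describe the boundary and compute the norms there. Theorem \ref{ThmMain} is proved in \S\ref{SecAD}.

\section{Drinfeld modules and Drinfeld modular varieties}\label{SecDM}

\subsection{Drinfeld modules}

For an $A$-algebra $B$, let $B\{\tau\}$ be the ring of $\bF_q$-linear polynomials in $Z$ under composition, with $\tau=Z^q$. The coefficient of $Z$ is called the linear coefficient. Put $\deg a=\dim_{\bF_q}A/(a)$. A \emph{framed} Drinfeld module of rank $r$ over $B$ is an $\bF_q$-algebra homomorphism $\phi:A\to B\{\tau\}$ with
\[
\phi_a=a+\dots+\ell_a(\phi)\tau^{r\deg a},\qquad \ell_a(\phi)\in B^\times
\]
for all nonconstant $a$. A Drinfeld module over a scheme is a line bundle with an $A$-action which is locally of this form. For a nonzero ideal $\fra$, let $\phi_\fra$ be the monic generator of the left ideal spanned by the $\phi_b$, $b\in\fra$. It is an isogeny $\phi\to\fra*\phi$ with kernel $\phi[\fra]$, and its linear coefficient generates $\fra B$. Over a field containing $F$, torsion points are taken in a separable closure.

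The motive $M(\phi)=B\{\tau\}$ is a projective $B\otimes_{\bF_q}A$-module of rank $r$, where $A$ acts through $\phi$ on the right, and it carries the semilinear operator $\tau$. Its top exterior power is the motive of a Drinfeld module $\det\phi$ of rank one. This construction globalizes and is compatible with isogenies and base change. If an ideal $\fra$ is invertible on the base, we have the Weil pairing $\bigwedge^r\phi[\fra]\simeq(\det\phi)[\fra]$. See \cite{And,vdH}; over a general base one takes the determinant of the associated elliptic sheaf \cite{BS}.

\subsection{Drinfeld modular varieties}

Let $\tY^r(\frn)$ be the affine $A$-scheme classifying framed modules of rank $r$ with a Drinfeld level structure $\alpha:(\frn^{-1}/A)^r\to\phi[\frn]$, and let $\tY^r(1)$ be the one without level structure. Rescaling $Z$ defines a $\Gm$-action for which the coefficient of $\tau^i$ has weight $q^i-1$. The quotient stack $Y^r(\frn)$ is the usual moduli stack. We use the following facts, valid for $r\geq1$ (see \cite[\S\S4--8]{Dr}, \cite[Chapter 1]{Lau} and \cite[Theorem 1.3]{HY}).

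\begin{itemize}
\item[(M1)] $\tY^r(1)$ is smooth of relative dimension $r$ over $A$. The ordinary modules, namely those of height one, are dense in each closed fiber.
\item[(M2)] $\tY^r(\frn)$ is regular and finite flat over $\tY^r(1)$. Over $A[1/\frn]$ it is a $\GL_r(A/\frn)$-torsor.
\item[(M3)] Over $A[1/\frn]$, and over $A$ if $\frn$ has two distinct prime factors, $Y^1(\frn)$ is the normalization of the base in the ray class field modulo $\frn$ in which $\infty$ splits completely.
\item[(M4)] The connected components of the tower $(\tY^r(\frn)_{\bar F})_\frn$ are parametrized by $(\hat A\otimes_AF)^\times/F^\times$, and $\GL_r(\hat A)$ acts on them through the determinant.
\end{itemize}
Put $G=K/K(\frn)$, $\tY=\tY^r(\frn)/G$ and $Y=[\tY/\Gm]$. These are normal and independent of the choice of $\frn$.

\subsection{Tate--Drinfeld modules}\label{SubsecTD}

Let $L$ be a complete discretely valued field whose valuation ring $O$ is an $A$-algebra. Let $\psi$ be a framed module of rank $r-1$ over $O$. Let $\Lambda\subseteq\psi(L^\sep)$ be a Galois stable projective $A$-submodule of rank one which meets every ball in a finite set. Put
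\[
e_\Lambda(Z)=Z\prod_{0\neq\lambda\in\Lambda}(1-Z/\lambda).
\]
By Tate uniformization \cite[Proposition 7.2]{Dr}, the relation $\phi_ae_\Lambda=e_\Lambda\psi_a$ defines a framed module $\phi=\psi/\Lambda$ of rank $r$ over $L$, with integral coefficients and the same reduction as $\psi$. Every framed module of rank $r$ over $L$ with integral coefficients and reduction of rank $r-1$ comes from a unique pair $(\psi,\Lambda)$. An isogeny $\psi\to\psi'$ sending $\Lambda$ into $\Lambda'$ induces an isogeny $\psi/\Lambda\to\psi'/\Lambda'$ with the same linear coefficient.

Now let $\Spec(B)$ be a connected component of $\tY^{r-1}(\frn)$, with universal module $\psi$ and function field $k$. Let $\fra\neq0$ be an ideal of $A$. For $b\in\fra$ write $\psi_b=P_b\psi_\fra$. If $b\neq0$, then $P_b\in B\{\tau\}$ has invertible leading coefficient. Let $u$ be an indeterminate and put
\[
z=1/u,\qquad\Lambda=\{P_b(z)\mid b\in\frn\fra\},\qquad\phi=\psi/\Lambda\ \text{ over }k((u)).
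\]
Since $e_\Lambda\in Z+uB[[u]][[Z]]$, the coefficients of $\phi$ lie in $B[[u]]$ and $\phi\equiv\psi\bmod u$.

\begin{lem}\label{LemTD}
\begin{enumerate}
\item If $L$ is a field over $B\otimes_AF$, then every $A$-linear map $\fra\to\psi(L)$ is $b\mapsto P_b(y)$ for a unique $y\in L$.
\item For nonconstant $a$ we have $\ell_a(\phi)\in u^nB[[u]]^\times$ for some $n\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The $A$-module $\psi(L^\sep)$ is divisible, hence injective. So the map is $b\mapsto\psi_b(w)$ with $w$ unique modulo $\psi[\fra]$. Then $y=\psi_\fra(w)$ is unique, and therefore Galois invariant.

(2) Reduce modulo a prime of $B$ and let $c\tau^d$ be the leading term of the reduction of $\phi_a$. The $u$-adic absolute values of the elements of $\Lambda$ do not depend on the prime. Hence neither does the supremum norm $|e_\Lambda|_\rho$ on the disc of radius $\rho$. For large $\rho$, the relation $\phi_ae_\Lambda=e_\Lambda\psi_a$ gives
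\[
|c|\,|e_\Lambda|_\rho^{q^d}=|e_\Lambda|_{\rho^{Q}},\qquad Q=q^{(r-1)\deg a}.
\]
Thus $d$ and $|c|$ are independent of the prime, which proves the claim.
\end{proof}

The map $(v,b)\mapsto e_\Lambda(v+P_b(z))\in B((u))$ identifies $\psi[\frn]\oplus\fra/\frn\fra$ with $\phi[\frn]$. So each identification of this module with $(\frn^{-1}/A)^r$ gives a morphism $\Spec(B((u)))\to\tY^r(\frn)$. We call it a \emph{Tate--Drinfeld chart}.

\section{Determinants and the Kodaira--Spencer map}\label{SecKS}

\subsection{Reduced biderivations and the de Rham module}

We follow Gekeler \cite{Gek89,Gek90}. Let $\phi$ be a framed module of rank $r$ over $B$. Put $M=M(\phi)$ and $M_+=B\{\tau\}\tau$. A biderivation is an $\bF_q$-linear map $\eta:A\to M_+$ with $\eta_{ab}=a\eta_b+\eta_a\phi_b$. It satisfies
\begin{equation}\label{EqnSym}
\eta_a\phi_b-b\eta_a=\eta_b\phi_a-a\eta_b.
\end{equation}
Each $f\in M$ gives an inner biderivation $\delta_f:a\mapsto f\phi_a-af$, and we put $\delta=\delta_1$. The de Rham module $H(\phi)$ is the module of biderivations modulo the $\delta_f$ with $f\in M_+$. An isogeny $f:\phi\to\phi'$ induces $f^*:H(\phi')\to H(\phi)$ by $(f^*\eta)_a=\eta_af$. By (\ref{EqnSym}) we have $\phi_a^*=a$, so $f^*$ is bijective over a field containing $F$.

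By (\ref{EqnSym}) again, $\deg_\tau\eta_a-r\deg a$ is the same for all nonconstant $a$. In particular, one such $\eta_a$ determines $\eta$. We call $\eta$ \emph{reduced} if this difference is at most zero, and \emph{strictly reduced} if it is negative. Since $\ell_a(\phi)$ is a unit, division shows that every biderivation is uniquely the sum of some $\delta_f$ and a strictly reduced one. Hence we identify $H(\phi)$ with the module of reduced biderivations, and
\begin{equation}\label{EqnSplit}
H(\phi)=B\delta\oplus H'(\phi),
\end{equation}
where $H'(\phi)$ consists of the strictly reduced ones. The Hodge filtration is the line $B\delta$, identified with $\omega_\phi=M/M_+$.

Let $J$ be the kernel of $B\otimes_{\bF_q}A\to B$. It is an invertible ideal with $J/J^2=B\otimes_A\Omega_A$. Biderivations correspond to elements of $\Hom(J,M_+)=J^{-1}M_+$ by $\eta_a=(1\otimes a-a\otimes1)\eta$, and the inner ones correspond to $M$.

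\begin{lem}\label{LemDet}
There is an isomorphism $\det H(\phi)\simeq\omega_{\det\phi}\otimes_A\Omega_A^{\otimes1-r}$ compatible with isogenies and base change.
\end{lem}
\begin{proof}
We have $H(\phi)=J^{-1}M_+/M_+$. Since $M/M_+$ is invertible over $B$ and killed by $J$, we have $\det M_+=J\det M$. Therefore $\omega_{\det\phi}=\det M/J\det M$ and $\det H(\phi)=(J/J^2)^{\otimes 1-r}\otimes\omega_{\det\phi}$.
\end{proof}

\subsection{The Kodaira--Spencer map}\label{SubsecKS}

An $A$-derivation $D$ of $B$ acts on the coefficients of $B\{\tau\}$, and $D(fg)=(Df)g+f_0Dg$, where $f_0$ is the linear coefficient of $f$. Hence
\[
\kappa_\phi(D):a\mapsto D\phi_a
\]
is a reduced biderivation. It is the derivative of $\delta$ for the Gauss--Manin connection. A first order deformation of the framed module $\phi$ is the same as a reduced biderivation. So $\kappa$ is an isomorphism from the tangent sheaf to $H(\phi)$ on $\tY^r(1)$, and by (M2) also on $\tY[1/\frn]$.

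Let $\vep$ be the Euler vector field, which multiplies a function of weight $n$ by $-n$. Then $\kappa(\vep)=\delta$. Taking weights into account, the target of $\kappa$ is the pull-back of $\cH\otimes\omega^\vee$. Dividing by $\vep$ gives Gekeler's Kodaira--Spencer map $T_{Y/A}\to\sHom(\omega,\cQ)$.

Suppose that $B$ is a field containing $F$, and extend $D$ to its separable closure. Let $x\in\phi[a]$, and let $f:\phi\to\phi'$ be an isogeny with $f_0\in F^\times$. Differentiating $\phi_a(x)=0$ and $f\phi_a=\phi'_af$, and noting that $Df\in M_+$, we obtain
\begin{equation}\label{EqnKappa}
\kappa_\phi(D)_a(x)=-aD(x),\qquad f^*\kappa_{\phi'}(D)=f_0\kappa_\phi(D),\qquad f^*\delta=f_0\delta.
\end{equation}

\subsection{Norms on the de Rham module}

Let $L\supseteq F$ be a complete discretely valued field with $|F^\times|=1$, and let $\phi$ be a framed module of rank $r$ over $L$. For a reduced biderivation $\eta$ we define
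\[
\|\eta\|=\sup\bigl\{|\eta_a(x)/x|\ \big|\ 0\neq a\in A,\ 0\neq x\in\phi[a]\bigr\}\in[0,+\infty].
\]
Thus $\|\delta\|=1$. For an $F$-derivation $D$ of $L$, (\ref{EqnKappa}) gives
\[
\|D\|_\phi:=\|\kappa_\phi(D)\|=\sup_x|Dx/x|,
\]
where $x$ runs over the nonzero torsion points.

The module $\det\phi$ has potentially good reduction, and we norm $\omega_{\det\phi}$ by means of its good model. With the trivial norm on $\Omega_A\otimes_AF$, Lemma \ref{LemDet} gives a norm $|\cdot|$ on $\det H(\phi)$. Both norms are compatible with extensions of $L$.

\begin{lem}\label{LemIsom}
Let $f:\phi\to\phi'$ be an isogeny over $L$ with $f_0\in F^\times$. Then $\|D\|_\phi=\|D\|_{\phi'}$ for every $D$. In particular, $f^*$ is an isometry if $\kappa_\phi$ is surjective. The map $\det f^*$ is always an isometry.
\end{lem}
\begin{proof}
Every nonzero torsion point of $\phi'$ has the form
\begin{equation}\label{EqnProd}
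f(x)=f_0\,x\prod_{0\neq w\in\ker f}\frac{w-x}{w},
\end{equation}
where $x$, $w$ and $w-x$ are nonzero torsion points of $\phi$. Taking logarithmic derivatives gives $\|D\|_{\phi'}\leq\|D\|_\phi$, and a dual isogeny gives the converse.

For a module with good reduction, all nonzero torsion points have absolute value one. So (\ref{EqnProd}), applied to the isogeny $\det f$ between good models, shows that its linear coefficient has absolute value one.
\end{proof}

\section{Extension to the Satake compactification}\label{SecExt}

\subsection{Compactification of Drinfeld modular varieties}\label{SubsecCpt}

Let $\cR_0\subseteq\cO(\tY^r(1))$ be the finitely generated graded $A$-algebra generated by the coefficients of all $\phi_b$. Fix a nonconstant $a_0$, put $\ell=\ell_{a_0}(\phi)$ and let $g$ be the coefficient of $\tau^{(r-1)\deg a_0}$ in $\phi_{a_0}$. Since $\phi_b$ commutes with $\phi_{a_0}$, a power of $\ell_b(\phi)$ equals a power of $\ell$. Hence $\cO(\tY^r(1))=\cR_0[1/\ell]$.

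Let $\tX$ be the normalization of $\Spec(\cR_0)$ in $\tY$. At each point of $\tX$, the homomorphism $\phi$ specializes to a framed module of some rank $r'\leq r$, or to the structure map, which we count as $r'=0$. Let $X$ be the quotient stack by $\Gm$ of the locus $r'\geq1$. It is a normal proper Deligne--Mumford stack over $A$. For fine $K$ and away from the level, it is the compactification of Pink \cite{Pink} and Hartl--Yu \cite{HY}. We identify sheaves on $X$ with $\Gm$-equivariant sheaves on this locus of $\tX$. The functions of weight one form the invertible sheaf $\bar\omega$. Tensor operations on reflexive sheaves and twists by Weil divisors are always followed by the double dual.

Let $\partial=V(\ell)_{\mathrm{red}}$, and let $\tX^\circ$ and $X^\circ$ be the loci $r'\geq r-1$. Then $\partial\cap\tX^\circ$ is the part of $\partial$ where $g\neq0$. By (M1), the locus of rank $r'$ has dimension at most $r'$ in each fiber of $\tX$ over $A$. So the complement of $\tX^\circ$ has codimension at least two in each fiber. It also follows that every generic point $\xi$ of $\partial$ has rank $r-1$ and lies over $F$. We write $O_\xi$ for the completed local ring of $\tX$ at $\xi$ and $L_\xi$ for its fraction field.

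In rank two the next result goes back to Drinfeld \cite[\S9]{Dr}; see \cite{Leh}, and compare \cite{FKS} for $A=\bF_q[t]$.

\begin{prop}\label{PropChart}
Let $K=K(\frn)$. The $\ell$-adic completion $\hat\cR$ of $\cR=\cO(\tX)[1/g]$ is a finite product of rings $B[[u]]$, each given by a Tate--Drinfeld chart. In particular, $\tX^\circ$ is regular.
\end{prop}
\begin{proof}
By excellence, $\hat\cR$ is a product of normal domains. Let $\hat\cR_1$ be one of them, and let $\xi$ be a generic point of $V(\ell)$ in its spectrum. Write $\phi=\psi/\Lambda$ over $L_\xi$. Let $\Lambda'$ be the inverse image of $\phi[\frn]$ under $e_\Lambda$. By divisibility of $\psi(L_\xi^\sep)$, we have $\Lambda'\simeq\psi[\frn]\oplus\frn^{-1}\Lambda$.

The Galois group of $L_\xi$ acts trivially on $\Lambda'/\Lambda=\phi[\frn]$, hence on its quotient $\frn^{-1}\Lambda/\Lambda$. It acts on $\Lambda$ through $\bF_q^\times$, which injects into $(A/\frn)^\times$, so it fixes $\Lambda$. Two conjugates of an element of $\Lambda'$ therefore differ by an element of $\Lambda\cap\psi[\frn]=0$. Thus $\Lambda'\subseteq L_\xi$.

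A basis of $\psi[\frn]$ gives a map $B\to O_\xi$ for some component $\Spec(B)$ of $\tY^{r-1}(\frn)$. Choose an ideal $\fra\simeq\frn^{-1}\Lambda$. By Lemma \ref{LemTD} (1), the embedding $\fra\to\Lambda'$ is $b\mapsto P_b(y)$ with $y\in L_\xi$, and $|y|>1$ since $\Lambda$ is unbounded. Define $\beta:B[[u]]\to O_\xi$ by $u\mapsto1/y$. The level structure at $\xi$ singles out a Tate--Drinfeld chart. By normality of $B[[u]]$ and Lemma \ref{LemTD} (2), it extends to a map $\iota:\hat\cR\to B[[u]]$. By construction $\beta\iota$ is the natural map. So $\iota$ factors through $\hat\cR_1$ and is injective on it.

The image of $\cR$ in $B=B[[u]]/(u)$ contains the coefficients of $\psi$ and $\ell_{a_0}(\psi)^{-1}$. Hence $B$ is finite over $\cR$ by (M2), and $\iota$ is finite by completeness. The only prime of $B[[u]]$ above $\xi$ is $(u)$. Completing there, we obtain maps $O_\xi\to k[[u]]\to O_\xi$ whose composite is the identity. The second is a surjection of discrete valuation rings, so both are bijective. Thus $\iota$ has degree one, and $\hat\cR_1=B[[u]]$ by normality.
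\end{proof}

\begin{lem}\label{LemQuot}
Let $K$ be arbitrary and work over $A[1/\frn]$. Let $G_1\subseteq G$ be the stabilizer of a factor $B[[u]]$ in Proposition \ref{PropChart}. Then
\[
B[[u]]^{G_1}\subseteq B[[s]]\subseteq B[[u]],\qquad s=\Pi(z)^{-m},
\]
where the first inclusion is finite \'etale, $m$ divides $q-1$, and $\Pi\in B[Z]$ is monic with derivative $\Pi'\in B^\times$. Consequently $\tX^\circ$ and $\partial\cap\tX^\circ$ are smooth over $A[1/\frn]$.
\end{lem}
\begin{proof}
The group $G_1$ fixes $\phi$. By uniqueness of the Tate uniformization it fixes $\psi$ and preserves $\psi[\frn]$ and $\Lambda'$. So it preserves $B$ and acts on it through $\GL_{r-1}(A/\frn)$. Let $I$ be the group of automorphisms of $B[[u]]$ induced by elements of $G_1$ which fix $B$. By (M2), $B[[u]]^I$ is finite \'etale over $B[[u]]^{G_1}$.

An element of $I$ acts on $\Lambda'/\psi[\frn]\simeq\fra$ by some $c\in\bF_q^\times$. By Lemma \ref{LemTD} (1), it sends $z$ to $cz+w$, where $w\in k$ and $P_b(w)\in\psi[\frn]$ for all $b\in\fra$. Then $w\in B$ by normality. If $w\neq0$, it divides a nonzero point of $\psi[\frn]$, so it is a unit.

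Let $W\subseteq B$ be the group of translations in $I$ and put $m=[I:W]$. If $m>1$, let $z_0\in B$ be the fixed point of a lift of a generator of the cyclic group $I/W$; otherwise put $z_0=0$. Put $\Pi(Z)=\prod_{w\in W}(Z-z_0-w)$. Then $\Pi'\in B^\times$, and $s=\Pi(z)^{-m}$ is an $I$-invariant element of $u^{|I|}B[[u]]^\times$. Hence $B[[u]]$ is free of rank $|I|$ over $B[[s]]$, and $B[[u]]^I=B[[s]]$.

Completion commutes with taking $G$-invariants. So $\partial\cap\tX^\circ$ is a Cartier divisor which is smooth over $A[1/\frn]$, and the flat scheme $\tX^\circ$ is smooth along it.
\end{proof}

\subsection{Norms at the boundary and an extension of the de Rham sheaf}

Let $\xi$ be a generic point of $\partial$ and let $\frm_\xi$ be the maximal ideal of $O_\xi$. The space $T_\xi$ of continuous $F$-derivations of $L_\xi$ is the base change of the tangent sheaf of $\tY$. We identify it with $H(\phi)$ over $L_\xi$ by $\kappa$. The logarithmic derivations form the lattice
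\[
T^{\log}_\xi=\{D\in T_\xi\mid |Df|\leq|f|\text{ for all }f\in L_\xi\},
\]
and $\frm_\xi T_\xi^{\log}$ is defined by $|Df|<|f|$ for all $f\neq0$. We have $\vep\in T^{\log}_\xi$, since $\partial$ is $\Gm$-stable. As $\vep g=g$, the vector $\vep$ is part of a basis of $T^{\log}_\xi$.

Suppose first that $K=K(\frn)$, so that $L_\xi=k((u))$. Let $a$ be nonconstant and put $Q=q^{(r-1)\deg a}>1$. Let $\sigma$ be the continuous $k$-endomorphism of $L_\xi$ with $\sigma(z)=(\fra*\psi)_a(z)$. Then $|\sigma f|=|f|^Q$ and $\sigma(P_b(z))=P_{ab}(z)$, so $\sigma\phi=\psi/a\Lambda$. The isogeny $\psi_a$ induces an isogeny
\[
h:\phi\to\sigma\phi
\]
with kernel $e_\Lambda(\psi[a])$ and linear coefficient $a$. Consider the $\sigma$-semilinear operator $U=h^*\circ\sigma$ on $H(\phi)$. By Lemma \ref{LemIsom},
\begin{equation}\label{EqnU}
\|U\eta\|=\|\eta\|^Q,\qquad|U\vartheta|=|\vartheta|^Q\qquad(\eta\in H(\phi),\ \vartheta\in\det H(\phi)).
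\end{equation}
By (\ref{EqnKappa}) we have $UD=aD^\sigma$, where $D^\sigma$ is the unique derivation with $D^\sigma\circ\sigma=\sigma\circ D$.

\begin{prop}\label{PropLocal}
For every $K$ and $\xi$ we have
\begin{align}
\{D\in T_\xi\mid\|D\|_\phi\leq1\}&=O_\xi\vep+\frm_\xi T^{\log}_\xi,\label{EqnBall}\\
\{\vartheta\in\det T_\xi\mid|\vartheta|\leq1\}&=\frm_\xi\det T^{\log}_\xi.\label{EqnDetBall}
\end{align}
\end{prop}
\begin{proof}
In Steps 1--4 we assume $K=K(\frn)$ and omit the index $\xi$. Let $D_1,\dots,D_{r-1}$ be a basis of the $F$-derivations of $k$, acting on the coefficients of $k((u))$, and put $D_0=d/dz$. Then $zD_0,D_1,\dots,D_{r-1}$ is a basis of $T^{\log}$.

\emph{Step 1: the determinant.} Put $\vartheta=D_0\wedge\dots\wedge D_{r-1}$. We have $D_0^\sigma=a^{-1}D_0$ and $D_i^\sigma\in D_i+LD_0$ for $i\geq1$. Hence $U\vartheta=a^{r-1}\vartheta$. By (\ref{EqnU}), $|\vartheta|=|\vartheta|^Q$, so $|\vartheta|=1$. This proves (\ref{EqnDetBall}).

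\emph{Step 2: a formula for the norm.} Let $c\in k^\times$ be the linear coefficient of $\psi_\fra$. The isogeny $c^{-1}\psi_\fra:\psi\to\psi^*$ sends $P_b(z)$ to $\psi^*_b(z/c)$. By (\ref{EqnKappa}) and Lemma \ref{LemIsom}, we may replace $(\psi,z)$ by $(\psi^*,z/c)$ and assume $\Lambda=\{\psi_b(z)\mid b\in A\}$. This preserves the equality $\kappa_\phi(\vep)=\delta$ and the bijectivity of $\kappa_\psi$ on the $F$-derivations of $k$.

By that bijectivity, $D_1\psi_a,\dots,D_{r-1}\psi_a$ are linearly independent over $k$ for each nonconstant $a$. Write $|D\psi_a|$ for the largest absolute value of a coefficient of $D\psi_a$. Then, for each such $a$,
\begin{equation}\label{EqnTlog}
\begin{aligned}
T^{\log}&=\{D\mid|Dz|\leq|z|,\ |D\psi_a|\leq1\},\\
\frm T^{\log}&=\{D\mid|Dz|\leq1,\ |D\psi_a|\leq|u|\}.
\end{aligned}
\end{equation}
Let $\Lambda_F$ be the set of $\mu\in L^\sep$ with $\psi_b(\mu)\in\Lambda$ for some $b\neq0$. We claim that
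\begin{equation}\label{EqnNormTate}
\|D\|_\phi=\sup_{0\neq\mu\in\Lambda_F}|D\mu/\mu|.
\end{equation}
Note that $D$ is continuous on each $L(\mu)$. A nonzero torsion point of $\phi$ is a convergent product $\mu\prod_{\lambda\neq0}(\lambda-\mu)/\lambda$ with $\mu\in\Lambda_F\setminus\Lambda$, which gives the inequality $\leq$. Conversely, a nonzero $\mu\in\Lambda_F$ is the limit of the torsion points $e_{a^n\Lambda}(\mu)$ of $\psi/a^n\Lambda$. These modules define the same norm as $\phi$ by Lemma \ref{LemIsom}, which gives $\geq$.

\emph{Step 3: the inclusion $\supseteq$ in (\ref{EqnBall}).} We know that $\|\vep\|_\phi=1$. Let $D\in\frm T^{\log}$ and $0\neq\mu\in\Lambda_F$. Write $\mu=\psi_b(\nu)+v$, where $\psi_a(\nu)=z$ and $v\in\psi[a]$ for some nonconstant $a$. Then $|\nu|^Q=|z|$, and
\begin{equation}\label{EqnNu}
Dz=aD\nu+(D\psi_a)(\nu).
\end{equation}
By (\ref{EqnTlog}), the last term has absolute value at most $|u||\nu|^Q=1$. So $|D\nu|\leq1$, and similarly $|Dv|\leq1$. Moreover $|\mu|\geq1$ and $|(D\psi_b)(\nu)|\leq|\psi_b(\nu)|\leq|\mu|$. Hence
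\[
|D\mu|=|bD\nu+(D\psi_b)(\nu)+Dv|\leq|\mu|.
\]

\emph{Step 4: the inclusion $\subseteq$ in (\ref{EqnBall}).} Let $\|D\|_\phi\leq1$ and fix a nonconstant $a$. By (\ref{EqnNormTate}) we have $|Dz|\leq|z|$ and $|Dv|\leq|v|=1$ for $0\neq v\in\psi[a]$. Since $\psi_a=aZ\prod_v(1-Z/v)$, it follows that $D\in T^{\log}$. Next, $\vep\psi_a\equiv\vep\phi_a\equiv\psi_a-a\bmod u$. After subtracting an element of $O\vep$ from $D$, we may therefore assume that the reduction of $D\psi_a$ modulo $u$ has degree less than $Q$ in $Z$.

Suppose that this reduction is nonzero, of degree $q^j$. It has no linear term, so $1<q^j<Q$. Take $\nu$ with $\psi_a(\nu)=z$. The terms of $(D\psi_a)(\nu)$ of degree greater than $q^j$ have absolute value at most $|u||\nu|^Q=1$. Thus $|(D\psi_a)(\nu)|=|\nu|^{q^j}$. On the other hand, $|D\nu|\leq|\nu|$ by (\ref{EqnNormTate}). So (\ref{EqnNu}) gives
\[
1<|Dz|=|\nu|^{q^j}<|z|.
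\]
This is impossible, since $Dz\in k((1/z))$.

Hence $|D\psi_a|\leq|u|$. Now (\ref{EqnNu}) gives $|Dz|\leq|\nu|<|z|$, so $|Dz|\leq1$. By (\ref{EqnTlog}), $D\in\frm T^{\log}$.

\emph{Step 5: arbitrary level.} The right-hand sides of (\ref{EqnBall}) and (\ref{EqnDetBall}) are compatible with \'etale extensions of $O_\xi$. By Lemma \ref{LemQuot}, we may thus replace $L_\xi$ by $k((s))\subseteq L=k((u))$, where $s=y^{-m}$ and $y=\Pi(z)$. We claim that
\[
T_\xi\cap\frm T^{\log}=\frm_\xi T^{\log}_\xi.
\]
The inclusion $\subseteq$ follows by restricting the condition $|Df|<|f|$. Conversely, let $D\in\frm_\xi T_\xi^{\log}$. Then $|Dc|\leq|s|$ for $c\in k$ and $|Dy|\leq|sy|\leq1$. Hence $\Pi'\cdot Dz=Dy-(D\Pi)(z)$ has absolute value at most one, and $D\in\frm T^{\log}$.

At either level, $D$ lies in the right-hand side of (\ref{EqnBall}) if and only if $|Dg/g|\leq1$ and $D-(Dg/g)\vep$ lies in its second summand. So (\ref{EqnBall}) follows from the claim and Steps 3 and 4.

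Finally, $s\,d/ds=-(m\Pi')^{-1}yD_0$. By Step 1, a generator of $\det T_\xi^{\log}$ has norm $|y|=|s|^{-1/m}$. Its product with $s^n$ has norm at most one exactly when $n\geq1$. This proves (\ref{EqnDetBall}).
\end{proof}

\begin{dfn}
Let $j:Y\to X$ be the inclusion. We define $\bar\cH\subseteq j_*\cH$ and $\bar\cD\subseteq j_*\cD$ as the subsheaves of sections with $\|\cdot\|\leq1$ and $|\cdot|\leq1$, respectively, at all generic points $\xi$ of $\partial$ over their domain of definition.
\end{dfn}

By Proposition \ref{PropLocal}, these conditions are given by $\Gm$-equivariant lattices. So $\bar\cH$ and $\bar\cD$ are coherent reflexive sheaves on $X$. If $\det E$ extends to a Drinfeld module $\rho$ over $X$, then $\bar\cD=\omega_\rho\otimes_A\Omega_A^{\otimes1-r}$ by definition.

\section{Autoduality and the Kodaira--Spencer isomorphism}\label{SecAD}

\subsection{A criterion for autoduality}

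Let $E$ and $\rho$ be Drinfeld modules of ranks two and one over the same base. A \emph{$\rho$-autoduality} of $E$ is a perfect $\tau$-equivariant pairing $M(E)\otimes M(E)\to M(\rho)$. The exterior product is always a $(\det E)$-autoduality.

Let $A=\bF_q[t]$ and let $C$ be the Carlitz module. If $\phi_t=t+g_1\tau+g_2\tau^2$, then $(\det\phi)_t=t-g_2\tau$. So $\Hom(M(\phi),M(C))$ is the motive of the twist of $\phi$ by a $(q-1)$-st root of $-g_2$. This twist is given by $t-g_1g_2^{-1}\tau+g_2^{-q}\tau^2$, which is Taguchi's dual \cite{Tag}. Hence a $C$-autoduality is the same as an isomorphism $E\simeq E^D$.

\begin{thm}\label{ThmAD}
For the universal module $E$ over $Y[1/\frn]$, conditions (a) and (b) below are equivalent. If $r=2$ they are equivalent to (c), and if moreover $A=\bF_q[t]$, to (d).
\begin{enumerate}
\item[(a)] $\det K\cap\bF_q^\times=\{1\}$.
\item[(b)] $\det E$ is constant.
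\item[(c)] $E$ has a $\rho$-autoduality for some constant $\rho$.
\item[(d)] $E\simeq E^D$ after a finite \'etale extension of $A[1/\frn]$.
\end{enumerate}
\end{thm}
\begin{proof}
By the Weil pairing, $\det E$ is pulled back from $[Y^1(\frn)/\det G]$. The automorphism group of a module of rank one over a field is $\bF_q^\times$. So under (a) this stack has trivial stabilizers, and by (M3) it is a finite \'etale $A[1/\frn]$-scheme. Thus (a) implies (b). The exterior product shows that (b) implies (c). It also gives (d), because a constant module of rank one becomes isomorphic to $C$ after a finite \'etale extension of $A[1/\frn]$.

By (M4), the monodromy group of the torsion of $E$ on a component of $\tY_{\bar F}$ is $\Gamma=\{\gamma\in K\mid\det\gamma\in\bF_q^\times\}$. Condition (a) says that $\det\Gamma=\{1\}$. A constant module has trivial monodromy, so (b) implies (a). Under (c) or (d), we obtain a perfect $\Gamma$-invariant bilinear form on the $\frp$-adic Tate module $A_\frp^2$ for $\frp\nmid\frn$. Since $\Gamma\supseteq\mathrm{SL}_2(A_\frp)$, this form is a multiple of the determinant. Hence $\det\Gamma=\{1\}$.
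\end{proof}

\subsection{The Hodge filtration and the de Rham pairing}

\begin{thm}\label{ThmHodge}
The Hodge filtration extends to a split exact sequence $0\to\bar\omega\to\bar\cH\to\bar\cQ\to0$ of reflexive sheaves on $X$, and
\[
\det\bar\cH=\bar\cD(-(r-2)\partial).
\]
\end{thm}
\begin{proof}
Since $\|\delta\|=1$, we have $\bar\cH\cap j_*\omega=\bar\omega$. The projection $\cH\to\omega$ given by (\ref{EqnSplit}) sends $\kappa(D)$ to $(D\ell/\ell)\delta$. If $\|D\|_\phi\leq1$, then $D$ is logarithmic by (\ref{EqnBall}), so $|D\ell/\ell|\leq1$. Thus the projection maps $\bar\cH$ to $\bar\omega$, and $\bar\cQ:=\bar\cH/\bar\omega$ is a direct summand of $\bar\cH$.

The last equality can be checked at the points $\xi$. Since $\vep$ is part of a basis of $T^{\log}_\xi$, the determinant of the lattice (\ref{EqnBall}) is $\frm_\xi^{r-1}\det T^{\log}_\xi$. Now apply (\ref{EqnDetBall}).
\end{proof}

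For $r=2$, the exterior product $\bar\cH\otimes\bar\cH\to\bar\cD$ is therefore perfect wherever $\bar\cH$ is locally free. It identifies $\bar\cQ$ with $\bar\omega^\vee\otimes\bar\cD$.

\subsection{The Kodaira--Spencer isomorphism}

\begin{thm}\label{ThmKS}
On $X[1/\frn]$, the Kodaira--Spencer map extends to an isomorphism
\[
T_{X/A}(-\log\partial)(-\partial)\simeq\sHom(\bar\omega,\bar\cQ).
\]
The sheaves $\bar\cH$, $\bar\cQ$ and $\bar\cD$ are locally free on $X^\circ[1/\frn]$, and Theorem \ref{ThmMain} (3) holds.
\end{thm}
\begin{proof}
Both sides are reflexive, and the map is an isomorphism on $Y[1/\frn]$ by \S\ref{SubsecKS}. At a point $\xi$, the pull-back of $T_{X/A}(-\log\partial)$ is $T^{\log}_\xi/O_\xi\vep$. By (\ref{EqnBall}), that of $\sHom(\bar\omega,\bar\cQ)$ is $\frm_\xi(T^{\log}_\xi/O_\xi\vep)$. This proves the first assertion. In the same way, (\ref{EqnDetBall}) gives
\begin{equation}\label{EqnKSDet}
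(\det T_{X/A})(-2\partial)\simeq\bar\cD\otimes\bar\omega^{\otimes-r}.
\end{equation}
By Lemma \ref{LemQuot}, $X^\circ[1/\frn]$ is smooth with smooth boundary divisor. Hence $\bar\cQ$, $\bar\cD$ and $\bar\cH\simeq\bar\omega\oplus\bar\cQ$ are locally free there. It remains to dualize and to pull back to $R$.
\end{proof}

\begin{rmk}\label{RmkHattori}
Let $A=\bF_q[t]$ and $r=2$, and let $\Delta$ be a complement of $\bF_q^\times$ in $(A/\frn)^\times$. After adjoining $C[\frn]$ to $A[1/\frn]$, Hattori's level $\Gamma_1^\Delta(\frn)$ becomes the group $K$ of matrices congruent modulo $\frn$ to $\left(\begin{smallmatrix}1&*\\0&d\end{smallmatrix}\right)$ with $d\in\Delta$. Our constructions depend only on $E$, so they descend along this \'etale extension.

The level structure and the Weil pairing give a section of the $\bF_q^\times$-torsor
\[
\mathrm{Isom}(C[\frn],(\det E)[\frn])/\Delta\simeq\mathrm{Isom}(C,\det E).
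\]
Hence $\det E\simeq C$, $E\simeq E^D$ and $\bar\cD\simeq\cO$; compare \cite[\S5.3]{Ha}. Hattori's lattice at a cusp is spanned by $\delta$ and $\kappa(x^2d/dx)$, where $1/x$ generates $\Lambda$. Since $x^2d/dx\in F^\times d/dz$, his extension is $\bar\cH$. Thus the results above contain \cite[Theorem 1.1]{Ha}.
\end{rmk}

\begin{rmk}\label{RmkNotFree}
Let $A=\bF_q[t]$, $r=3$ and $K=K(t)$. The reciprocals of the nonzero $t$-torsion points are sections of $\bar\omega$ without common zero, so $X_F$ is a projective surface. The cone $\tX_F$ has degree $|\GL_3(\bF_q)|$ over the affine space with weights $q-1$, $q^2-1$, $q^3-1$. Hence $(\bar\omega\cdot\bar\omega)=q^3$.

In each chart, $q^3-q^2$ of the nonzero $t$-torsion points have a simple pole and the others are units. So the form $\ell_t(\phi)$ of weight $q^3-1$ has divisor $(q^3-q^2)\partial$. This gives $(\partial\cdot\partial)=(q^2+q+1)^2/q\notin\mathbb{Z}$, and $\partial$ is not Cartier. Since $\det E$ is constant, $\bar\cD$ is invertible on $X_F$. By Theorem \ref{ThmHodge}, $\bar\cH$ is not locally free.
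\end{rmk}

\subsection{Hecke stability and maximality}

In this subsection we work over $F$. Let $a$ be nonconstant and prime to $\frn$. Let $p_1:\tY_a\to\tY$ be the finite \'etale cover classifying $A$-submodules $N\subseteq\phi[a]$, and let $\tX_a$ be the normalization of $\tX$ in it. We have the isogeny
\[
f=Z\prod_{0\neq x\in N}(1-Z/x):\phi\to\phi/N,
\]
which transports the level structure. The map $w:(\phi,N)\mapsto(\phi/N,f(\phi[a]))$ extends to $\tX_a$, because the $1/x$ are integral over $\cO(\tX)$. Its square is given by the actions of $a$ through $\Gm$ and on the level structure, so $w$ is an automorphism. Thus $p_2=p_1w:\tX_a\to\tX$ is finite.

By an extension of $\cH$ we mean a coherent subsheaf $\cG\subseteq j_*\cH$ on $X_F$ which equals $\cH$ on $Y_F$. We call it \emph{Hecke stable} if $\mathrm{Tr}_{p_1}\circ f^*$ maps $p_{1*}p_2^*\cG$ into $\cG$ for all such $a$. This is the usual condition under which the Hecke correspondences act on the cohomology of $\cG$.

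\begin{thm}\label{ThmHecke}
The extension $\bar\cH$ is Hecke stable and contains every Hecke stable extension. In particular, every Hecke stable extension $\cG$ satisfies $\det\cG\subseteq\bar\cD(-(r-2)\partial)$.
\end{thm}
\begin{proof}
A section of $p_2^*\bar\cH$ has norm at most one at the generic points of the boundary of $\tX_a$. There $f^*$ is an isometry by Lemma \ref{LemIsom}. The trace is a sum of conjugates, so it does not increase the norm. Hence $\bar\cH$ is Hecke stable.

Let $\cG$ be Hecke stable and let $\xi$ be a generic point of $\partial$. Choose a nonconstant $a\equiv1\bmod\frn$. The submodule $N=\{x\in\phi[a]\mid|x|\leq1\}$ is defined over $L_\xi$. It gives a point $\zeta$ of $\tX_a$ above $\xi$ with $O_\zeta=O_\xi$. Then $p_2^*\cG\otimes O_\zeta$ is a direct summand of $p_{1*}p_2^*\cG\otimes O_\xi$, and the trace from $L_\zeta$ is the identity. So
\begin{equation}\label{EqnBranch}
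f^*(p_2^*\cG\otimes O_\zeta)\subseteq\cG\otimes O_\xi.
\end{equation}

Take a chart $\iota:\Spec(k[[u]])\to\tX$ of level $K(\frn)$ above $\xi$. There $N=e_\Lambda(\psi[a])$, so the isogeny $h:\phi\to\sigma\phi$ equals $af$. Since $a\equiv1\bmod\frn$, we have
\[
h(e_\Lambda(v+P_b(z)))=e_{a\Lambda}(v+P_{ab}(z))=\sigma(e_\Lambda(v+P_b(z)))
\]
for $v\in\psi[\frn]$ and $b\in\fra$. Thus $h$ carries the level structure $\alpha$ to $\sigma\alpha$. So on this chart $p_2$ agrees with $\iota\circ\Spec(\sigma)$, up to the action of $a\in\Gm(F)$. As $\cG$ is equivariant, (\ref{EqnBranch}) shows that the lattice $\iota^*\cG$ is stable under $U$.

The norm is finite by Proposition \ref{PropLocal}, hence bounded on this lattice. For $\eta\in\iota^*\cG$, (\ref{EqnU}) gives $\|U^n\eta\|=\|\eta\|^{Q^n}$ for all $n$, so $\|\eta\|\leq1$. Hence $\cG\subseteq\bar\cH$. The last assertion follows from Theorem \ref{ThmHodge}.
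\end{proof}

\subsection{Primes dividing the level}

In the next two lemmas we allow any rank $r\geq1$. Let $\frp$ be a prime of degree $d$ which divides $\frn$ exactly $n\geq1$ times. Let $O$ be the local ring of $\tY^r(\frn)$ at a generic point of its fiber over $\frp$. Let $\mathrm{ord}$ be the valuation of $O$ and let $\bar k$ be an algebraic closure of its residue field. By (M1) and (M2), $\phi$ is ordinary over $\bar k$. The level structure prime to $\frp$ is \'etale, so in the proofs we may assume $\frn=\frp^n$.

\begin{lem}\label{LemTangent}
The map $\kappa$ identifies the $A$-derivations of $O$ with $O\delta\oplus\frn H'(\phi)$.
\end{lem}
\begin{proof}
Choose $\pi\in\frp\setminus\frp^2$ and put $b=\pi^n$. The ring $O$ is a localization of the $A$-algebra generated by the coefficients of $\phi$ and the points $x\in\phi[\frn]$. By (\ref{EqnKappa}), an $F$-derivation $D$ of its fraction field preserves $O$ if and only if $\eta=\kappa(D)$ has coefficients in $O$ and $\eta_b(x)\in\frn O$ for all such $x$. This holds for $\eta=\delta$. So it suffices to show that the linear forms $\eta\mapsto\eta_b(x)$ generate the dual of $H'(\phi)$, which we may check over $\bar k$.

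Over $\bar k$ we have $\eta_b=\eta_\pi\phi_{\pi^{n-1}}$. Thus we must show that $\eta$ is inner if $\eta_\pi$ vanishes on $\phi[\frp](\bar k)$. By (\ref{EqnSym}),
\[
\eta_\pi\phi_c-c\eta_\pi=\eta_c\phi_\pi\in\bar k\{\tau\}\tau^d\qquad(c\in A).
\]
If the lowest term of $\eta_\pi$ had degree $i$ in $\tau$ with $0<i<d$, we would get $c^{q^i}=c$ for all $c\in A/\frp$, which is false. So $\eta_\pi\in\bar k\{\tau\}\tau^d$. Since $\phi$ is ordinary, the roots of $\phi_\frp$ have multiplicity $q^d$, and therefore $\eta_\pi\in\bar k\{\tau\}\phi_\frp=\frp M$. Now $\eta\in J^{-1}M$ satisfies $(1\otimes\pi)\eta\in\frp M$. Localizing at the maximal ideal $J$ gives $\eta\in M$, so $\eta$ is inner.
\end{proof}

\begin{lem}\label{LemDiff}
The different of $\tY^r(\frn)\to\tY^r(1)$ at $O$ has valuation
\[
\Bigl(rn-\frac1{q^d-1}\Bigr)\mathrm{ord}(\frp).
\]
\end{lem}
\begin{proof}
Choose a basis $x_1,\dots,x_r\in O$ of $\phi[\frp^n]$ such that $x_1$ reduces to zero and $x_2,\dots,x_r$ reduce to a basis of $\phi[\frp^n](\bar k)$. Put $\Phi(Z)=\phi_{\frp^n}(Z)/\phi_{\frp^{n-1}}(Z)$. Then the $x_i$ embed $\tY^r(\frp^n)$ as a closed subscheme of the finite flat $\tY^r(1)$-scheme
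\[
V:\quad\Phi(Z_1)=\phi_{\frp^n}(Z_2)=\dots=\phi_{\frp^n}(Z_r)=0.
\]
The scheme $V$ is generically \'etale over $\tY^r(1)$, hence reduced. At any generic point of $V$ which specializes to our point, $Z_1$ has exact order $\frp^n$ and reduces to zero, while $Z_2,\dots,Z_r$ reduce to a basis. So the $Z_i$ form a basis of $\phi[\frp^n]$ there. Hence $O$ is a local ring of $V$.

The different is therefore generated by the Jacobian determinant $c^r/y$, where $c$ is the linear coefficient of $\phi_{\frp^n}$ and $y=\phi_{\frp^{n-1}}(x_1)$. We have $\mathrm{ord}(c)=n\,\mathrm{ord}(\frp)$. The ordinary module $\frp^{n-1}*\phi$ has $q^d-1$ nonzero $\frp$-torsion points of positive valuation, and $y$ is one of them. They are permuted transitively by $(A/\frp)^\times$, so they have equal valuations. The other nonzero $\frp$-torsion points are units, and the product of all of them has valuation $\mathrm{ord}(\frp)$. Thus $\mathrm{ord}(y)=\mathrm{ord}(\frp)/(q^d-1)$.
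\end{proof}

Let $\cK_{X/A}$ be the reflexive extension of the relative dualizing sheaf of the regular locus of $X$.

\begin{thm}\label{ThmBad}
For every $K$ we have
\[
\bar\omega^{\otimes r}\otimes\bar\cD^\vee\simeq\cK_{X/A}(2\partial-\mathrm{Diff}),
\]
where $\mathrm{Diff}$ is the closure of the different divisor of $Y\to Y^r(1)$. For $K=K(\frn)$, all assertions of Theorem \ref{ThmMain} (6) hold.
\end{thm}
\begin{proof}
Every point of codimension one of $X$ lies in $Y$ or in $X_F$. On $Y$, the map $\kappa$ identifies $\omega^{\otimes r}\otimes\cD^\vee$ with the pull-back of $\Omega^{r-1}_{Y^r(1)/A}$, which is $\cK_{Y/A}(-\mathrm{Diff})$. Together with (\ref{EqnKSDet}), this proves the first assertion.

Let $K=K(\frn)$. Lemma \ref{LemDiff} computes $\mathrm{Diff}$. Lemma \ref{LemTangent} and Theorem \ref{ThmKS} give the isomorphism for $T_{X/A}(-\log\partial)(-\partial)$ in codimension one, hence everywhere. Regularity of $X^\circ$ is Proposition \ref{PropChart}.

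Finally, consider a chart $B[[u]]$. By Lemma \ref{LemTangent} in rank $r-1$, the reflexive module $T_{B/A}$ equals $B\delta\oplus\frn H'(\psi)$, so it is projective. The pull-back of $T_{\tX/A}(-\log\partial)$ to the chart is
\[
(T_{B/A}\otimes_BB[[u]])\oplus B[[u]]\,u\frac{d}{du},
\]
which is projective. So is its quotient by $\vep$, because $\vep g$ is a unit. Hence $\bar\cQ$ and $\bar\cH$ are locally free on $X^\circ$.
\end{proof}

\begin{cor}\label{CorUntwist}
Let $K=K(\frn)$. Then $\bar\omega^{\otimes r}\simeq\cK_{X/A}(2\partial)$ on $X[1/\frn]$. If $\frn$ has two distinct prime factors, such an isomorphism exists on all of $X$.
\end{cor}
\begin{proof}
We treat the second case; the first is obtained in the same way after inverting $\frn$. The Weil pairing gives a level structure on $\det E$ over $Y_F$, which extends to $Y$ by normality. By (M3), $Y^1(\frn)$ is finite over $A$, so the resulting morphism $Y\to Y^1(\frn)$ extends to $X$. Let $\rho$ be the universal module on $Y^1(\frn)$. Then $\bar\cD$ is the pull-back of $\omega_\rho\otimes\Omega_A^{\otimes1-r}$.

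A generator of $\rho[\frn]$ vanishes nowhere, since at each point some prime factor of $\frn$ is invertible. So $\omega_\rho$ is trivial. The function field of $Y^1(\frn)$ contains the Hilbert class field of $A$, in which every ideal of $A$ becomes principal by the Artin--Furtw\"angler theorem (see \cite{Ros} for this class field). So $\Omega_A$ and $\frn$ become trivial on $Y^1(\frn)$. By the last step in the proof of Lemma \ref{LemDiff}, applied in rank one, $X_\frp/(q^{\deg\frp}-1)$ is the divisor of a nonzero $\frp$-torsion section of the trivial line bundle $\rho$. Hence $\bar\cD$ and $\cO(\mathrm{Diff})$ are trivial, and Theorem \ref{ThmBad} applies.
\end{proof}

\end{document}
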